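\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{{\rm e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\begin{document}
\title{Lump solutions to the (2+1)-dimensional Boussinesq and KP-II equations by Dbar-problem with double poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the generalized (2+1)-dimensional Boussinesq equation, of both plus and minus type, has complex-valued $N$-lump solutions for every $N$. These solutions are rational, smooth for all time, and decay in every spatial direction. For the plus equation they come from double poles on the real axis, and they are also lumps of the KP-II equation. We show that simple poles never give such a lump, that the lowest possible degree is four, and we list all lumps of that degree. For the minus equation we determine exactly which sets of simple poles carry a lump.
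\end{abstract}

\section{Introduction}
The $\bar\partial$ (Dbar) dressing method \cite{ZM,BM,Kon} turns a degenerate kernel into a determinant solution of an integrable equation. It does not tell us whether the determinant has real zeros. When a symmetry makes the matrix positive definite this question is easy, but otherwise most of the solutions obtained are singular.

The subject of this paper is the equation
\begin{equation}\label{bq}
u_{tt}-4u_{yt}+4u_{yy}-3\varepsilon u_{xy}+\frac34\varepsilon^2u_{xxxx}-\frac32\varepsilon(u^2)_{xx}=0 .
\end{equation}
Zhu \cite{Zhu} derived it from a coupled system studied by Su \cite{Su}, and called it the plus equation for $\varepsilon=1$ and the minus equation for $\varepsilon=i$. We allow any $\varepsilon\in\C\setminus\{0\}$. As in \cite{Zhu}, the point $\bx=(x,y,t)$ is real and $u$ may be complex. By a \emph{lump} we mean a nonzero rational solution which is smooth on $\R^3$ and, at each fixed time, tends to zero at infinity in the spatial plane.

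Zhu constructed line-solitons and rational solutions with simple poles, and observed that the rational solution found for the plus equation is not a lump. No lump of the minus equation was given either. Cao, He and Mihalache \cite{CHM} later used the long-wave limit to obtain lumps of an extension of (\ref{bq}) with free coefficients.

The substitution
\begin{equation}\label{sub}
t_1=x,\quad t_2=\tfrac32\varepsilon t,\quad t_3=\varepsilon(y+2t),\quad u=-\tfrac32\varepsilon U
\end{equation}
takes (\ref{bq}) to the Kadomtsev--Petviashvili equation
\begin{equation}\label{kp}
(U_{xxx}+6UU_x-4U_{t_3})_x+3U_{t_2t_2}=0 .
\end{equation}
For real $\varepsilon$ this is KP-II. The only difference is that the time is $t_3$ for KP-II and is proportional to $t_2$ for (\ref{bq}).

Lumps are well studied for KP-I. They were found in \cite{MZBIM,SA}, extended to multiple poles in \cite{VA}, and classification results are given in \cite{CZ,LWY}; see \cite{QW} for the modified KP-I equation. For KP-II the known results are negative. There are no real localized solitary waves \cite{dBS} and no real $L^2$-compact solutions \cite{dBM}. Rational solutions are plentiful \cite{Kri,Mat,Pel}, but the familiar ones have poles or, like $-2(x+i)^{-2}$, fail to decay along a curve. It is remarked in \cite{LGZZ}, in the setting of real solutions, that localized rational solutions of KP-II are not known. We are not aware of a complex one in the literature.

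We show that they exist. The simplest example is
\begin{equation}\label{ex}
U=2\partial_x^2\ln\tau,\qquad \tau=\tfrac1{12}X^4+Y^2-XT+1-iX^2 .
\end{equation}
The imaginary part of $\tau$ vanishes only at $X=0$, where $\tau=Y^2+1$. With $(X,Y,T)=(t_1,t_2,t_3)$ this is a lump of KP-II. With
\[
X=x+3y+9t,\quad Y=3y+\tfrac{15}2t,\quad T=y+2t,
\]
the function $u=-3\partial_x^2\ln\tau$ is a lump of the plus equation.

Our main result, Theorem~\ref{plus}, superposes any number of such lumps with arbitrary distinct real spectral points. They can also be placed on a multi-line-soliton background (Proposition~\ref{sol}). For non-real $\varepsilon$, Theorem~\ref{minus} gives a necessary and sufficient condition for a set of simple poles to carry a lump. Thus (\ref{bq}) has $N$-lump solutions for every $\varepsilon\neq0$ and every $N$. Theorem~\ref{low} shows that, for real $\varepsilon$, no choice of complex parameters in the simple-pole formula of \cite{Zhu} gives a lump, and it lists all lumps of the lowest degree.

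The determinant formulas we use are classical, and multiple poles were treated by Dbar dressing in \cite{Dub}. What is new is the choice of data and the analysis of the real zeros. For real $\varepsilon$ a lump cannot be real-valued, and the amplitude of the lumps of lowest degree grows with time.

Section 2 contains the determinant formulas and some conditions that every lump satisfies. The lumps are constructed in Section 3, where the classification results are also proved. Section 4 discusses their behavior and what remains open.

\section{Dbar dressing with double poles}
Put $\theta(k)=kt_1+k^2t_2+k^3t_3$, and attach to each $k$ the linear forms
\begin{equation}\label{XYT}
X=\theta'(k)=t_1+2kt_2+3k^2t_3,\quad Y=t_2+3kt_3,\quad T=t_3 .
\end{equation}
We give $X,Y,T$ the weights $1,2,3$, and write $X_j,Y_j,T_j$ when $k=k_j$.

If $\chi=1+\chi^{(-1)}k^{-1}+\cdots$ solves
\[
\frac{\partial\chi}{\partial\bar k}(k)=\iint\chi(z)\,\e^{\theta(z)}R_0(z,k)\e^{-\theta(k)}\,{\rm d}z\wedge{\rm d}\bar z ,
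\]
then $u=3\varepsilon\partial_x\chi^{(-1)}$ solves (\ref{bq}) \cite{Zhu}. Take $R_0=\sum_af_a(z)g_a(k)$, where the $f_a$ and $g_a$ are finite combinations of delta functions, the supports of the $f$'s being disjoint from those of the $g$'s. After numerical factors are absorbed, one finds $\chi^{(-1)}=-\partial_x\ln\tau$ with
\begin{equation}\label{gram}
\tau=\det\Big(\delta_{ab}+\Big\langle f_a(z)g_b(w),\frac{\e^{\theta(z)-\theta(w)}}{z-w}\Big\rangle\Big).
\end{equation}
It is well known \cite{Kon,Hir} that this Gram determinant satisfies
\begin{equation}\label{bil}
\tau(\tau_{xxxx}+3\tau_{t_2t_2}-4\tau_{xt_3})-4\tau_x(\tau_{xxx}-\tau_{t_3})+3\tau_{xx}^2-3\tau_{t_2}^2=0 ,
\end{equation}
and that every nonzero solution of (\ref{bil}) gives solutions
\[
U=2\partial_x^2\ln\tau,\qquad u=-3\varepsilon\partial_x^2\ln\tau
\]
of (\ref{kp}) and (\ref{bq}). Equation (\ref{bil}) keeps its form in the variables (\ref{XYT}).

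\begin{lemma}\label{conf}
Let $f_a,g_b$ be finite combinations of delta functions and their holomorphic derivatives, with arbitrary supports, and let $(C_{ab})$ be a constant matrix. Then
\[
\tau=\det\big(C_{ab}+\langle f_a(z)g_b(w),\Omega(z,w)\rangle\big),\qquad \Omega=\frac{\e^{\theta(z)-\theta(w)}-1}{z-w},
\]
satisfies (\ref{bil}).
\end{lemma}
\begin{proof}
For delta functions with disjoint supports, the term $-1$ in $\Omega$ only changes the constant matrix. If the resulting matrix is invertible, a linear change of the $f_a$ reduces $\tau$ to a multiple of (\ref{gram}). Since $\Omega$ is entire, the general case is a locally uniform limit of this one.
\end{proof}

Taking $f_j=g_j=\delta(\cdot-k_j)$ at distinct points $k_1,\dots,k_n$ and removing the exponentials, we get
\begin{equation}\label{simple}
\tau=\det A,\qquad A_{jj}=X_j+a_j,\quad A_{jl}=\frac1{k_j-k_l}\quad(j\ne l),
\end{equation}
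with arbitrary $a_j\in\C$. These are the simple-pole solutions, written in \cite{Zhu} with $a_j=1$.

For double poles we use a delta function and its derivative at each of the distinct points $k_1,\dots,k_N$. Let $\theta_j$ be $\theta$ with the origin of $\R^3$ moved to a point depending on $j$, and translate $X_j,Y_j,T_j$ in the same way. The factors $\e^{\pm(\theta_j-\theta)}$ do not depend on $\bx$, so they can be included in $f_a$ and $g_b$. For a suitable constant matrix, the $(j,l)$ block in Lemma~\ref{conf} then consists of the coefficients of $1,\zeta',\zeta,\zeta\zeta'$ in
\[
\frac{\e^{\theta_j(k_j+\zeta)-\theta_l(k_l-\zeta')}-\delta_{jl}}{k_j-k_l+\zeta+\zeta'}+\delta_{jl}\,c_j(\zeta+\zeta'),\qquad c_j\in\C .
\]
For $j=l$, dropping the index and working modulo $\zeta^2$ and $\zeta'^2$, this is
\[
X+\zeta(\tfrac12X^2+Y+c)+\zeta'(\tfrac12X^2-Y+c)+\zeta\zeta'(\tfrac13X^3-T).
\]
Multiplication by $\e^{-\theta_j(k_j+\zeta)}\e^{\theta_l(k_l-\zeta')}$ acts by triangular row and column operations of total determinant one. Hence
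\begin{equation}\label{double}
\tau=\det(D+K),\qquad D=\operatorname{diag}(M_1,\dots,M_N),
\end{equation}
solves (\ref{bil}), where $K_{jj}=0$ and, with $d=k_j-k_l$,
\[
M_j=\begin{pmatrix}X_j&c_j-\frac12X_j^2-Y_j\\[2pt] c_j-\frac12X_j^2+Y_j&\frac13X_j^3-2c_jX_j-T_j\end{pmatrix},\quad
K_{jl}=\begin{pmatrix}d^{-1}&-d^{-2}\\-d^{-2}&2d^{-3}\end{pmatrix}.
\]
We have $\det M_j=P_{c_j}(X_j,Y_j,T_j)$, where
\begin{equation}\label{P}
P_c(X,Y,T)=\tfrac1{12}X^4+Y^2-XT-cX^2-c^2 .
\end{equation}

For the classification results we need the following known theorem \cite{Kri,Shi,Wil}. Every rational solution of (\ref{kp}) that tends to zero as $x\to\infty$ equals $2\partial_x^2\ln\tau$ for a polynomial solution $\tau$ of (\ref{bil}). Up to an exponential factor, $\tau$ is the Wronskian in $x$ of finitely many functions $q_i(\partial_z)\e^{\theta(z)}$, where each $q_i$ is a polynomial and each function is evaluated at one point $z$.

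This Wronskian is $\prod_iq_i(\partial_{z_i})$ applied to $\e^{\sum\theta(z_i)}\prod_{i<l}(z_l-z_i)$. Let $k_j$ be the distinct points of evaluation, and choose the $q_i$ at each $k_j$ to have distinct degrees. Expand the factors $z_l-z_i$ joining different points about their nonzero values. We obtain partitions $\lambda_j$, of sizes $m_j$, with the following property.
\begin{itemize}
\item[(S)] $\tau$ is a linear combination of products $\prod_j\pi_j(X_j,Y_j,T_j)$, in which each $\pi_j$ is either the Schur polynomial $S_{\lambda_j}$ or a monomial of weight less than $m_j$. The coefficient of $\prod_jS_{\lambda_j}$ is not zero.
\end{itemize}
Here $S_\lambda=\det(h_{\lambda_i-i+l})$ and $\sum h_nz^n=\e^{zX+z^2Y+z^3T}$. We discard the points with $m_j=0$ and normalize $\tau$ to be monic in $x$. Its highest homogeneous part is then $\prod_jX_j^{m_j}$. We call the $k_j$ the \emph{spectral points}, the $m_j$ their \emph{multiplicities}, and $n=\sum m_j$ the \emph{degree}. If all spectral points are simple, $\tau$ has the form (\ref{simple}) \cite{Wil}. In (\ref{double}) each $k_j$ has multiplicity four and $\lambda_j=(2,2)$.

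\begin{lemma}\label{nec}
Let $\tau$ belong to a lump of (\ref{bq}) or of KP-II.
\begin{itemize}
\item[(a)] $\tau$ has no zero in $\R^3$.
\item[(b)] At fixed time, all roots $x$ of $\tau$ satisfy $|\Im x|\to\infty$ as the other spatial variable tends to $\pm\infty$.
\item[(c)] Suppose that the real zeros of $X_j$ form a line $\R\bv$. Then $X_l(\bv)=0$ for exactly one other spectral point $k_l$. If the real zeros of $X_l$ also form a line, then $m_l=m_j$.
\item[(d)] If all spectral points are simple, no $X_j$ vanishes on a nonzero real vector parallel to the spatial plane.
\end{itemize}
\end{lemma}
\begin{proof}
We have $U=-2\sum_i(x-x_i)^{-2}$, the sum being over the roots of $\tau$. This gives (a). If $\Im x_i$ stayed bounded along a sequence, a subsequence of the translates $U(x+\Re x_i)$ would converge to a nonzero rational function of $x$. This contradicts the decay and proves (b).

The expression $\theta'(k)(\bv)$ is a nonzero polynomial in $k$ of degree at most two, so there is at most one $k_l$ as in (c). Take a small circle around $\bv$ in a plane transversal to $\R\bv$. On it, a form whose zero set is $\R\bv$ has winding number $\pm1$, and a form not vanishing at $\bv$ has winding number $0$. On a large dilate of the circle, $\tau$ has the winding number of $\prod X_i^{m_i}$, and this is zero by (a). This proves (c).

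For a real vector $\bv$ let $J=\{j:X_j(\bv)=0\}$, and let $\tau_J$ be the corresponding principal minor in (\ref{simple}). Then, coefficientwise,
\begin{equation}\label{lim}
\Lambda^{|J|-n}\tau(\bx+\Lambda\bv)\longrightarrow \tau_J(\bx)\prod_{l\notin J}X_l(\bv)\qquad(\Lambda\to\infty).
\end{equation}
If $\bv$ is spatial and $J$ is not empty, the roots of $\tau_J$ contradict (b).
\end{proof}

\section{Solutions}
Below, $C$ and $\delta$ denote positive constants independent of $\bx$ and of the parameter $L$. Imaginary parts of matrices are taken entrywise.

\subsection{Lumps of the plus equation}
Let $\varepsilon$ and $k$ be real, and write $c=\beta+i\gamma$. Then $X,Y,T$ are real, and
\begin{equation}\label{imP}
\Im P_c=-\gamma\,(X^2+2\beta).
\end{equation}
So $P_c$ has no real zero if $\beta>0$ and $\gamma\neq0$. This margin does not grow with $T$, whereas the entries of $M_j$ do. To superpose lumps we must therefore show that the imaginary part of their interaction is much smaller than the interaction itself.

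Let $k_1,\dots,k_N$ be distinct real numbers. The lines $X=Y=0$ attached to them have the distinct directions $(t_1,t_2,t_3)=(3k_j^2,-3k_j,1)$. Choose $\bx_1,\dots,\bx_N\in\R^3$ so that the lines through the $\bx_j$ with these directions are pairwise disjoint; a generic choice will do. In (\ref{double}), evaluate $X_j,Y_j,T_j$ at $\bx-L\bx_j$.

\begin{theorem}\label{plus}
Let $\varepsilon$ be real, and let $c_j=\beta_j+i\gamma_j$ with $\beta_j>0$, $\gamma_j\ne0$. For all sufficiently large $L$, the determinant (\ref{double}) has no zero in $\R^3$. It defines a lump of KP-II of degree $4N$ with spectral points $k_1,\dots,k_N$. If no $k_j$ is zero, it also defines a lump of (\ref{bq}). In both cases, at each fixed time,
\begin{equation}\label{decay}
U=O\Big(\max_j\frac1{1+X_j^2+|Y_j|}\Big),
\end{equation}
so the solution is square integrable over the plane.
\end{theorem}
\begin{proof}
Put $R=L+|\bx|$, $\rho_j=1+|X_j|+|Y_j|^{1/2}$ and $P_j=\det M_j$. For $j\neq l$, regard $X_j,Y_j,X_l,Y_l$ as linear forms in $(\bx,L)\in\R^4$. They have no common zero with $L\neq0$ because the lines are disjoint, and none with $L=0$, $\bx\ne0$ because the lines are not parallel. Hence
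\begin{equation}\label{sep}
\max(\rho_j,\rho_l)\ge\delta R^{1/2}\quad(j\ne l),\qquad |T_j|\le CR .
\end{equation}

At a given point, call the index $l$ \emph{far} if $\rho_l\ge R^{2/5}$. Then $|T_l|\le C\rho_l^{5/2}$, and for large $L$
\[
|P_l|\ge\delta\rho_l^4,\quad|\Im P_l|\le C\rho_l^2,\quad\|M_l\|\le C\rho_l^3,\quad\|\Im M_l\|\le C\rho_l .
\]
Since $M_l^{-1}=\operatorname{adj}M_l/P_l$, it follows that
\begin{equation}\label{far}
\|M_l^{-1}\|\le C\rho_l^{-1},\qquad\|\Im M_l^{-1}\|\le C\rho_l^{-3}.
\end{equation}
If all indices are far, then $\|D^{-1}K\|\le CL^{-2/5}$ and
\begin{equation}\label{allfar}
|\tau|=|\det(I+D^{-1}K)|\prod_l|P_l|\ge\delta\prod_l\rho_l^4 .
\end{equation}

Suppose now that some $j$ is not far. By (\ref{sep}), for large $L$ every other index is far and satisfies $\rho_l\ge\delta R^{1/2}$. Let $D',K'$ be obtained by deleting the $j$th block row and column, and let $K_{j*},K_{*j}$ be the deleted off-diagonal parts of $K$. Then $D'+K'$ is invertible, and
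\[
\tau=\det(D'+K')\det(M_j+E),\qquad E=-K_{j*}(I+D'^{-1}K')^{-1}D'^{-1}K_{*j}.
\]
Near zero, $E$ is a Lipschitz function of $D'^{-1}$. Because $K$ is real, this function commutes with complex conjugation. Thus (\ref{far}) gives
\[
\|E\|\le CR^{-1/2},\qquad\|\Im E\|\le CR^{-3/2}.
\]
We also have $\|M_j\|\le CR^{6/5}$ and $\|\Im M_j\|\le C(1+|X_j|)$. From
\[
\det(M_j+E)=P_j+\operatorname{tr}(E\operatorname{adj}M_j)+\det E
\]
and (\ref{imP}) we obtain
\begin{equation}\label{key}
|\Im\det(M_j+E)|\ge|\gamma_j|(X_j^2+2\beta_j)-CR^{-3/10}-CR^{-1/2}(1+|X_j|).
\end{equation}
Since $R\ge L$, the right side is positive for large $L$, uniformly in $\bx$. Hence $\tau$ has no real zero.

Finally, fix $L$ and fix either $t_3$ or, if all $k_j\neq0$, $t_2$. Each pair $(X_j,Y_j)$ is a system of affine coordinates on this plane. So outside a compact set all indices are far, and (\ref{allfar}) holds. The polynomial $\tau$ has weight at most four in each triple $(X_j,Y_j,T_j)$, and $\partial_x=\sum_j\partial_{X_j}$. Therefore
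\[
|\partial_x^i\tau|\le C(\min_j\rho_j)^{-i}\prod_l\rho_l^4,\qquad i=1,2,
\]
which proves (\ref{decay}).
\end{proof}

As $L\to\infty$, the solution near $L\bx_j$ tends to the single lump with $\tau=P_{c_j}$. In this sense it is an $N$-lump solution.

\subsection{Lumps on line-solitons}
Keep $\varepsilon$ real. Let $\kappa_m'<\dots<\kappa_1'<\kappa_1<\dots<\kappa_m$ be different from the $k_j$, let $b_1,\dots,b_m>0$, and put
\[
(M_0)_{il}=\delta_{il}e_i+\frac1{\kappa_i-\kappa'_l},\qquad e_i=b_i\e^{\theta(\kappa_i')-\theta(\kappa_i)} .
\]
Then $U_0=2\partial_x^2\ln\det M_0$ is a real regular $m$-line-soliton. Add the pairs $f=\delta(\cdot-\kappa_i)$, $g=\delta(\cdot-\kappa_i')$ to the data of (\ref{double}). By Lemma~\ref{conf} we get a solution $U$ whose matrix has the diagonal blocks $M_0$ and $D+K$. The other two blocks are real constants, namely Taylor coefficients of $1/(z-w)$.

\begin{proposition}\label{sol}
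There is $\beta_0$, depending only on the points $k_j,\kappa_i,\kappa_i'$, with the following property. If $\beta_j\ge\beta_0$, $\gamma_j\ne0$ and $L$ is large, then $U$ is smooth on $\R^3$. Moreover $U-U_0$ tends to zero at infinity on each plane $t_3={\rm const}$ and, if all $k_j\ne0$, on each plane $t={\rm const}$.
\end{proposition}
\begin{proof}
All principal minors of the Cauchy matrix $(1/(\kappa_i-\kappa_l'))$ are positive. So $\det M_0$ contains every square-free monomial in the $e_i$ with a positive coefficient, and the cofactors are combinations of the same monomials. Hence $M_0^{-1}$ is real and bounded on $\R^3$, and so are its $x$-derivatives. Eliminating this block gives $\tau=\det M_0\det(D+\tilde K)$, where $\tilde K$ is real, bounded with its $x$-derivatives, and independent of $L$ and of the $c_j$.

Repeat the proof of Theorem~\ref{plus} with $\tilde K$ in place of $K$. The matrix $E$ acquires the real term $\tilde K_{jj}$. This subtracts at most $C_0|\gamma_j|(1+|X_j|)$ from the right side of (\ref{key}), where $C_0$ depends only on the bound for $\tilde K$. For large $\beta_0$ this is less than $\frac12|\gamma_j|(X_j^2+2\beta_j)$, so $\tau\neq0$.

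The difference $\det(D+\tilde K)-\prod P_j$ consists of terms of lower weight in at least one triple, with coefficients bounded together with their $x$-derivatives. By (\ref{allfar}), $U-U_0=O(1/\min_j\rho_j)$ at infinity on the planes in question.
\end{proof}

\subsection{Lumps of the minus equation}
For non-real $\varepsilon$, simple poles are enough.

\begin{theorem}\label{minus}
Let $\varepsilon\notin\R$. A finite nonempty subset of $\C$ is the set of spectral points, all simple, of a lump of (\ref{bq}) if and only if it is a disjoint union of pairs $\{k,k'\}$ with
\begin{equation}\label{pair}
r=k+k'\in\R\setminus\{0\},\qquad\sigma=\varepsilon kk'\in\R\setminus\{0\}.
\end{equation}
In that case the lump can be chosen bounded on $\R^3$, with $u=O((x^2+y^2)^{-1})$ at each time.
\end{theorem}
\begin{proof}
Let $k$ be a spectral point of such a lump. By Lemma~\ref{nec}(d), $\varepsilon k^2\notin\R$. In particular $k\ne0$, and the real zeros of $\theta'(k)$ form a line. By Lemma~\ref{nec}(c), the spectral points fall into pairs, each consisting of the two roots of a polynomial $v_1+\varepsilon v_2k+\varepsilon v_3k^2$ with real $v_i$. Hence $r$ and $\sigma$ are real, and $\sigma\neq0$. If $r=0$, then $\varepsilon k^2=-\sigma$ would be real. This proves necessity.

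Conversely, given a pair satisfying (\ref{pair}), introduce the real forms
\[
\xi=x-3\sigma(y+2t),\qquad\eta=3t+3r(y+2t).
\]
Since $r\ne0$, they are coordinates on each plane $t={\rm const}$. From $\varepsilon k^2=\varepsilon rk-\sigma$ we get $\theta'(k)=\xi+\varepsilon k\eta$, and similarly for $k'$. The $2\times2$ matrix (\ref{simple}) with zero constants $a_j$ has determinant
\[
Q=\xi^2+\varepsilon(r\xi\eta+\sigma\eta^2)+\frac{\varepsilon}{\varepsilon r^2-4\sigma},
\]
and
\[
\Im\frac Q\varepsilon=-\Im\varepsilon\,\Big(\frac{\xi^2}{|\varepsilon|^2}+\frac{r^2}{|\varepsilon r^2-4\sigma|^2}\Big)\ne0 .
\]
The same computation shows that the quadratic part of $Q$ vanishes only if $\xi=0$, and then $\eta=0$. So $|Q|\ge\delta\rho^2$ with $\rho=1+|\xi|+|\eta|$, and the inverse matrix has norm at most $C/\rho$.

For $N$ different pairs the lines $\xi_j=\eta_j=0$ have different directions. Translate them by $L\bx_j$ as in Section 3.1; this is a choice of the constants in (\ref{simple}). Then $\max(\rho_j,\rho_l)\ge\delta L$ for $j\ne l$. Write the matrix as $D+K$, where $D$ now consists of these $2\times2$ diagonal blocks and $K$ is constant with zero diagonal blocks. Every term of $(D^{-1}K)^2$ contains the inverses of two different blocks, so $\|(D^{-1}K)^2\|\le C/L$. The eigenvalues of $D^{-1}K$ are therefore uniformly small, and $|\tau|\ge\delta\prod\rho_j^2$ for large $L$. As $\tau$ has degree at most two in each pair $(\xi_j,\eta_j)$, we get $|u|\le C/\min_j\rho_j^2$ on $\R^3$.
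\end{proof}

For instance, $r=2$ and $\sigma=1$ give a travelling lump of the minus equation:
\[
u=-3i\,\partial_x^2\ln\Big(\xi^2+i(2\xi\eta+\eta^2)+\frac{1-i}8\Big),\quad\xi=x-3y-6t,\quad\eta=6y+15t .
\]

\subsection{Lumps of lowest degree}
We return to real $\varepsilon$ and show that the construction of Section 3.1 cannot be simplified.

\begin{theorem}\label{low}
Consider KP-II, or equation (\ref{bq}) with real $\varepsilon$.
\begin{itemize}
\item[(i)] No lump, of any degree, has only simple spectral points.
\item[(ii)] The lumps of degree at most four are exactly the real translates of those given by
\[
\tau=12\,P_{\beta+i\gamma}(X,Y,T+ia),
\]
where $k,a,\beta,\gamma$ are real, $\gamma\neq0$, and either $a^2<8\beta\gamma^2$ or $a=\beta=0$. For (\ref{bq}) one requires in addition $k\ne0$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{nec}(c), the non-real spectral points of a lump occur in conjugate pairs of equal multiplicity.

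(i) By Lemma~\ref{nec}(d) there are no real spectral points. Let $k_l=\bar k_j$, and apply (\ref{lim}) along the line $X_j=0$. Up to a nonzero real factor, the limit is
\[
W(\bar W+b)-(2\Im k_j)^{-2},\qquad W=X_j+a_j,\quad b=a_l-\bar a_j .
\]
If $b\ne0$, a rotation of $W$ makes $b$ positive. The imaginary part is then $b\Im W$, and the real part has two simple zeros on the real $W$-axis. These zeros of a map $\R^2\to\R^2$ are nondegenerate, so they persist for large $\Lambda$, contrary to Lemma~\ref{nec}(a). Hence $b=0$ for every pair. Complex conjugation then permutes the rows and the columns of (\ref{simple}) in the same way, so $\tau$ is real. The limit changes sign, so again $\tau$ has a real zero.

(ii) Let $\tau$ belong to a lump of degree $n\le4$. We proceed in four steps.

\emph{Step 1: real spectral points, general case.} Fix the time. Let $s$ be the second spatial variable, and put $\nu(k)=2k$ for KP-II ($s=t_2$) and $\nu(k)=3k^2$ for (\ref{bq}) ($s=t_3$). Up to constants, $X_j=x+\nu(k_j)s$ and $Y_j=\frac12\nu'(k_j)s$, while $T_j=O(|s|)$. For a real spectral point $k$, put $\xi=x+\nu(k)s$, and let $\mathcal G\subset\{k,-k\}$ be the set of spectral points with the same value of $\nu$. Call $\mathcal G$ \emph{exceptional} if $\nu'(k)=0$ or if one of its partitions is $(2,1)$.

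Suppose that $\mathcal G$ is not exceptional and that the partition of $k$ is not $(2,2)$. For each point of $\mathcal G$, the polynomial $S_\lambda(\xi,Y,0)$ is proportional to one of
\[
\xi,\quad\xi^2\pm2Y,\quad\xi^3\pm6\xi Y,\quad\xi^4\pm12\xi^2Y+12Y^2,\quad\xi^4\pm4\xi^2Y-4Y^2 .
\]
For $Y\neq0$ each of these has simple roots, and it has a real root for at least one sign of $Y$. Let $\xi_0(s)$ be such a real root for the point $k$, with $Y=\frac12\nu'(k)s$. Fix $B>0$, and let $|s|\to\infty$ on the circle $|\xi-\xi_0|=B$. For $k_j\in\mathcal G$ we have
\[
|S_{\lambda_j}(\xi,\tfrac12\nu'(k_j)s,0)|\ge\delta B|s|^{(m_j-1)/2},
\]
and all other terms of the $j$th factor in (S) are at most $C|s|^{(m_j-1)/2}$, with $\delta,C$ independent of $B$. For $k_j\notin\mathcal G$, the term $X_j^{m_j}$ exceeds the others by a factor of order $|s|$. For large $B$, Rouch\'e's theorem gives a root of $\tau$ inside the circle. This contradicts Lemma~\ref{nec}(b).

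\emph{Step 2: real spectral points, exceptional case.} If $\nu'(k)=0$, then $k=0$ and $s=t_3$. If its multiplicity is $m\le2$, then $s^{m-n}\tau$ tends to a polynomial of degree $m$ in $x$, contrary to Lemma~\ref{nec}(b). So an exceptional set has total multiplicity at least three. A spectral point outside it would be simple, real and alone in its set, which has been excluded. Thus $\mathcal G$ contains all the spectral points.

By (S), $\tau=F+sH$, where $F$ and $H$ depend only on $\xi$ and the time, and $F$ is monic of degree $n$ in $\xi$. If $n=3$, $H$ is a constant $b$. The case $n=4$ arises only for (\ref{bq}), either with the single point $0$, or with partitions $(2,1)$ and $(1)$ at two opposite points. Here $H=\alpha X'+b$ with constants $\alpha,b$, where $X'$ is the form $X$ of the point $0$ or of the simple point, respectively.

If $\alpha\ne0$ or $H=0$, some root $\xi$ stays bounded. So $H=b\ne0$, and the roots are $\xi=(-bs)^{1/n}+O(1)$. By Lemma~\ref{nec}(b), $b$ is not real. For $n=3$, the numbers of roots in the upper half-plane as $s\to+\infty$ and as $s\to-\infty$ are then different, so $\tau$ has a real zero.

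For $n=4$, the leading part of $F$ is $X^3X'$ in the case of two points. In the case of one point it is $X^4\pm4X^2Y-4Y^2$, because the other Schur polynomials of weight four contain $XT$. In both cases it changes sign, and hence so does $\Im(F/b)$. At a zero of $\Im(F/b)$, the real value $s=-F/b$ gives $\tau=0$. So exceptional sets do not occur.

\emph{Step 3: no real spectral point.} By (i), the spectral points must be $k,\bar k$, both double, with $\omega=\Im k>0$. Put $V=6\omega t_3$. Then $2Y=\omega^{-1}\Im X+iV$, and $(X,V)\in\C\times\R$ are coordinates on $\R^3$. By (S), $\tau$ is quadratic in $V$ with constant leading coefficient. Its roots $V_1,V_2$ are never real, so the number of them in the upper half-plane does not depend on $X$.

If the two partitions differ, the roots for large $|X|$ are asymptotically those of $(X^2\pm iV)(\bar X^2\pm iV)$, with equal signs. Both lie in one half-plane for real $X$ and in the other for imaginary $X$, which is impossible.

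So the partitions agree. Using the symmetry $t_2\to-t_2$, we may assume that both are $(2)$. Then $\tau$ comes from the Wronskian of
\[
(X^2+2Y+a_1X+a_0)\e^{\theta(k)},\qquad(\bar X^2+2\bar Y+b_1\bar X+b_0)\e^{\theta(\bar k)},
\]
which gives
\[
\tau=(F+iV)(G-iV)-\frac{(2X+a_1)(2\bar X+b_1)}{4\omega^2}.
\]
Here $F-X^2$ is affine in $X,\bar X$, and $G-\bar F=(b_1-\bar a_1)\bar X+{\rm const}$. We have $V_1+V_2=i(F-G)$ and
\begin{equation}\label{disc}
(V_1-V_2)^2=-(F+G)^2+\omega^{-2}(2X+a_1)(2\bar X+b_1).
\end{equation}
The roots lie in opposite half-planes for large real $X$, and hence for all $X$. This means that
\begin{equation}\label{opp}
|\Re(F-G)|<|\Im(V_1-V_2)| .
\end{equation}
Consider the hyperbola $\Re(F+G)=0$, which may degenerate to two crossing lines. On it, (\ref{disc}) has real part at least $4\omega^{-2}|X|^2-O(|X|)$ and imaginary part $O(|X|)$. So the right side of (\ref{opp}) is bounded there. The affine function $\Re(F-G)$ is then bounded on the hyperbola, hence constant, and $b_1=\bar a_1$. But now (\ref{disc}) is nonnegative on the hyperbola, and the right side of (\ref{opp}) vanishes. This is a contradiction.

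\emph{Step 4: the partition $(2,2)$.} We are left with one real point $k$, with $\nu'(k)\ne0$ and $S_{(2,2)}=\frac1{12}X^4+Y^2-XT$. Complex translations of $X$, $Y$ and $T$ remove, in turn, the monomials $T$, $Y$ and $X$. This leaves
\[
\tau/12=S_{(2,2)}+d_1X^3+d_2XY-cX^2+d_0 .
\]
In (\ref{bil}), the coefficients of $T$, $XY$ and $1$ give successively $d_1=0$, $d_2=0$ and $d_0=-c^2$. So, up to a real translation,
\[
\tau=12P_c(Z,Y+ia'',T+ia),\qquad Z=X+ia',
\]
with real $a,a',a''$. Where $Z\ne0$, there is a real $T$ with $\tau=0$ exactly when
\[
\Im\Big(\frac{Z^3}{12}-cZ+\frac{(Y+ia'')^2-c^2}{Z}\Big)=a .
\]
If $a'\neq0$, the left side behaves like $a'X^2/4$ on $Y=0$ and like $-Y^2/a'$ on $X=0$, so it takes every value. If $a'=0$ and $a''\ne0$, it is a nonconstant affine function of $Y$ at $X=1$. Hence $a'=a''=0$, and
\[
\Im\tau=-12(\gamma X^2+aX+2\beta\gamma).
\]
Any nonzero real root of this polynomial gives a zero of $\tau$. On $X=0$ we have $\tau=12(Y^2-c^2)$, which has a real zero exactly when $\gamma=0$. So $\tau$ has no real zero precisely under the stated conditions.

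Under these conditions $\tau$ does give a lump. Indeed, $T=O(1+|Y|)$ at fixed time, so $X^4+12Y^2$ dominates $\tau$ at infinity and (\ref{decay}) holds.
\end{proof}

\section{Discussions}
For real $\varepsilon$, complex values cannot be avoided. This follows from a standard concavity argument. Suppose that a lump is real, and let $I>0$ be the sum of the imaginary parts of the roots $x$ of $\tau$ in the upper half-plane. By (\ref{bil}), $\phi=\ln\tau$ satisfies
\[
\phi_{xxxx}+6\phi_{xx}^2+3\phi_{t_2t_2}-4\phi_{xt_3}=0 .
\]
Integration over $x$ gives $\pi I_{t_2t_2}=-\int\phi_{xx}^2\,{\rm d}x<0$. But a positive function on the whole line cannot be strictly concave.

The lumps of Theorem~\ref{low} are not travelling waves. For large $|T|$, the real part of $P_c$ vanishes near the closed curve $\frac1{12}X^4+Y^2=XT$, whose size is of order $|T|^{1/3}$ in $X$ and $|T|^{2/3}$ in $Y$. The solution is thus a ring which contracts, reaches a minimal size without becoming singular, and expands again. At the points of the ring with $X=\operatorname{sgn}T$, the function $\tau$ is bounded while $|\tau_x|$ is of order $|T|$. So the amplitude grows at least like the square of the time, for KP-II and for (\ref{bq}).

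This has a consequence for the initial value problem. Replacing $c$ by $\Lambda^2c$ in (\ref{P}) replaces $U$ by $\Lambda^{-2}U(X/\Lambda,Y/\Lambda^2,T/\Lambda^3)$. At $T=0$, its norm in any Sobolev space $H^m(\R^2)$, $m\ge0$, is $O(\Lambda^{-1/2})$. Complex KP-II therefore has global smooth solutions which start arbitrarily small in $H^m$ and become unbounded in infinite time.

Two questions remain open. We do not know whether the plus equation or KP-II has a lump that is bounded on $\R^3$. By Theorem~\ref{low} and the growth just described, such a lump would have degree at least five and a multiple spectral point. We also have not determined the exact range of admissible phases for $N\ge2$, since Theorems~\ref{plus} and \ref{minus} use well separated trajectories.

\end{document}
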